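\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\ini}{{\rm in}}
\newcommand{\indic}[1]{\mathbf 1_{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{hyp}{Assumption}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Becker-D\"oring equations with general small-cluster rates: a necessary and sufficient condition for the Lifshitz-Slyozov boundary law, and strong convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

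\begin{abstract}
We study the passage from the Becker-D\"oring (BD) equations to the Lifshitz-Slyozov (LS) equation with a nucleation boundary condition. Deschamps, Hingant and Yvinec obtained this limit, weakly and along subsequences, for rates that behave as power laws down to the smallest clusters. We prescribe no form for the rates of the small clusters. We prove that a positive nucleation law $N$ arises in the limit if and only if the stationary BD flux converges to $N$ and the mean time needed to outgrow the small sizes vanishes. The positive laws that occur are exactly those with $1/N(u)=\sum_{n\ge2}q_nu^{-n}$, $q_n\geq0$. When the rates are regular away from the origin, the whole sequence converges strongly in $L^1$. We also give conditions under which strong convergence persists for all times, along subsequences, while the boundary switches between inflow and outflow.
\end{abstract}

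\section{Introduction}

Clusters that grow by exchanging single particles are described at small sizes by the Becker-D\"oring equations \cite{BD}, and at large sizes by the Lifshitz-Slyozov equation \cite{LS}. When small clusters tend to grow, the second model needs a boundary condition, which it should inherit from the first. This paper determines when it does, and which conditions can be inherited.

We use the dimensionless BD system of \cite{DHY}. The concentrations $u^\veps$ of free particles and $c_i^\veps$ of clusters of size $i\ge2$ satisfy
\begin{equation}\label{BD}
\begin{gathered}
\frac{d}{dt}u^\veps=-\veps J_1^\veps-\veps\sum_{i\ge1}J_i^\veps,\qquad \veps\frac{d}{dt}c_i^\veps=J^\veps_{i-1}-J_i^\veps,\\
J_1^\veps=\alpha^\veps (u^\veps)^2-b_2^\veps c_2^\veps,\qquad J_i^\veps=a_i^\veps u^\veps c_i^\veps-b_{i+1}^\veps c_{i+1}^\veps\quad(i\geq2).
\end{gathered}
\end{equation}
Let $f^\veps(t,\cdot)$ be the step function equal to $c_i^\veps(t)$ on $[(i-\frac12)\veps,(i+\frac12)\veps)$, and to zero elsewhere. The mass $m^\veps=u^\veps+\int xf^\veps dx$ is conserved. As $\veps\to0$ one expects the LS equation
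\begin{equation}\label{LSeq}
\partial_tf+\partial_x(vf)=0,\qquad v(t,x)=a(x)u(t)-b(x),\qquad u(t)+\int_0^\infty xf(t,x)\,dx=m.
\end{equation}
When $u(t)$ exceeds a threshold $\rho$, typically $\lim_{x\to0}b(x)/a(x)$, the characteristics enter at $x=0$, and one looks for a law
\begin{equation}\label{BC}
\lim_{x\to0^+}v(t,x)f(t,x)=N(u(t)).
\end{equation}

Convergence to \eqref{LSeq}, without the boundary condition, was proved in \cite{CGPV,LM}. Deschamps, Hingant and Yvinec \cite{DHY} derived \eqref{BC} under the hypotheses
\begin{equation}\label{power}
\alpha^\veps\to\alpha,\quad b_2^\veps\sim\beta\veps^\eta,\quad\text{and}\quad a_i^\veps\sim\bar a(\veps i)^{r_a}\ (i\ge2),\quad b_i^\veps\sim\bar b(\veps i)^{r_b}\ (i\geq3)\quad\text{as }\veps i\to0,
\end{equation}
with positive constants, $0\le r_a<1$ and $r_a\le r_b$; see \cite{DHY2} for a stochastic version. The law they find depends on the sign of $\eta-r_a$. Their convergence holds in the sense of measures, along a subsequence, while $u>\rho$. They upgrade it to weak convergence in a weighted $L^1$ space for exact power laws with $r_a=r_b\le\eta$, and leave the case $r_a<r_b$ open. The limit problem was later shown to be well posed for densities \cite{CHY}, with uniqueness under a monotonicity-type condition on $b/a$ near $0$.

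Hypothesis \eqref{power} forces $b_i^\veps/a_i^\veps\to\rho$ for each $i\ge3$, so it excludes any nucleation barrier beyond the dimer. Such barriers underlie the laws $N(u)\propto u^n$ used for protein polymerization \cite{Prigent,CHY2}. They also underlie the formal asymptotics that take the stationary BD flux as a boundary value \cite{FN,NPSV}. Here $\alpha^\veps$ and the fragmentation rates of the small clusters are arbitrary positive numbers, possibly unbounded, and their aggregation rates are only bounded above. We obtain the following.
\begin{itemize}
\item Two explicit conditions on the rates, \eqref{HN} and \eqref{HT} below, imply convergence to \eqref{LSeq}--\eqref{BC}. They also imply strong convergence of the microscopic flux $J_1^\veps$ to $N(u)$ (Theorem~\ref{thm:suff}). This contains the three main theorems of \cite{DHY}.
\item For a positive law, these conditions are also necessary (Theorem~\ref{thm:nec}). All such laws can be listed (Theorem~\ref{thm:laws}).
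\item If the rates are regular away from $0$, the limit is unique and the whole sequence converges strongly in $L^1$ (Theorem~\ref{thm:strong}). Under further conditions, strong convergence continues along subsequences after $u$ reaches $\rho$ (Theorem~\ref{thm:global}).
\end{itemize}

\noindent\textsc{Illustrating result.} \emph{Let $0\le r<r'\le1$, $s>0$, and let $n\geq3$ be an integer. Make the clusters of size less than $n$ unstable by taking
\begin{equation}\label{oosawa}
a_i^\veps=(\veps i)^r,\qquad b_i^\veps=\veps^{-s}a_i^\veps\ \ (i<n),\qquad b_i^\veps=(\veps i)^{r'}\ \ (i\ge n),\qquad\alpha^\veps=\veps^{-s(n-2)}.
\end{equation}
Suppose that $u^\veps(0)$ has a positive limit and that $f^\veps(0)$ converges in $L^1((1+x)dx)$. If $s(n-3)<1-r$, then $f^\veps(t)$ converges in this space, locally uniformly in $t\geq0$, to the solution of LS with $N(u)=u^n$. If $s(n-3)\ge1-r$, no positive continuous law describes the limit for all such data, although the stationary flux still converges to $u^n$.}

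\medskip

The main step is to subtract from $c^\veps$ an explicit quasi steady state whose flux is cut off at a small macroscopic size. This replaces the singular boundary source by a smooth interior one. The error is controlled by the $\ell^1$ contraction of the linear system, which holds whatever the rates are.

\medskip

\noindent\emph{Organization of the paper.} Section~\ref{sec:prelim} gives the assumptions and Section~\ref{sec:results} states the results for measures. Section~\ref{sec:compact} contains the estimates, which Section~\ref{sec:identif} uses to prove those results. Strong convergence is treated in Section~\ref{sec:density}, and Section~\ref{sec:disc} is a short discussion.

\medskip

\noindent\emph{Notations.} The parameter $\veps$ runs along a sequence tending to $0$. We often omit it from $a_i,b_i,c_i,J_i,\alpha$ and from auxiliary quantities. A sequence $e=(e_i)_{i\ge2}$ is identified with its step function, so that $\|e\|=\veps\sum|e_i|$ is its $L^1$ norm. Products of sequences are termwise. We write $\Mc$ for the non-negative measures on $[0,\infty)$ that integrate $1+x$. \emph{Weak} convergence in $\Mc$ is convergence against continuous functions of at most linear growth. Constants $C$ depend neither on $\veps$ nor on the cut-off size $\delta$ introduced below, whereas $C_\delta$ and $\lambda>0$ may depend on $\delta$. Estimates hold for $\veps$ below a threshold that may depend on $\delta$. We fix a smooth non-increasing function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$.

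\section{Preliminaries and Assumptions}\label{sec:prelim}

The first assumption is in force throughout.

\begin{hyp}[Convergence of the rates away from $0$]\label{A1}
The numbers $\alpha^\veps$, $a_i^\veps$, $b_i^\veps$ ($i\ge2$) are positive. The step functions $a^\veps,b^\veps$ converge, uniformly on compact subsets of the open half-line $(0,\infty)$, to positive continuous functions $a,b$. For some $K$,
\[
a_i^\veps\le K(1+\veps i)\quad(i\ge2),\qquad b_i^\veps\le K(1+\veps i)\quad(\veps i\geq1).
\]
With $\Phi=b/a$, we are given a finite number $\rho\ge\limsup_{x\to0}\Phi(x)$.
\end{hyp}

In particular $a+b\le C(1+x)$. Since $a_i^\veps=O(i)$, system \eqref{BD} has a global, non-negative, mass-conserving solution for any non-negative data of finite mass \cite{BCP}. We consider any such solution. For a sequence $(\vphi_i)$ with bounded increments,
\begin{equation}\label{weakeps}
\veps\sum_{i\ge2}\vphi_ic_i(t)=\veps\sum_{i\ge2}\vphi_ic_i(0)+\int_0^t\Big[\vphi_2J_1+\sum_{i\ge2}(\vphi_{i+1}-\vphi_i)J_i\Big]ds.
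\end{equation}
Indeed $\sum_n\int_0^t|J_n|<\infty$, so the remainder $\vphi_n\int_0^tJ_n$ in the summation by parts vanishes along a subsequence.

For $z,\delta>0$ let $L=\lfloor\delta/\veps\rfloor$ and define
\[
\pi_1(z)=1,\qquad\pi_k(z)=\prod_{j=2}^k\frac{b_j^\veps}{a_j^\veps z},\qquad\Pi_\delta(z)=\sum_{k=1}^L\pi_k(z),
\]
\begin{equation}\label{defs}
N_\delta^\veps(z)=\frac{\alpha^\veps z^2}{\Pi_\delta(z)},\qquad
\tau_\delta^\veps(z)=\veps\sum_{2\le i\le k\le L}\frac{\pi_k(z)}{a_i^\veps z\,\pi_i(z)},\qquad
w_i(z)=\frac1{\Pi_\delta(z)}\sum_{k=i}^L\pi_k(z).
\end{equation}
Empty sums are zero. These are classical quantities for the system with $u$ frozen at $z$. The first is the stationary flux when clusters are removed at size $L+1$ \cite{BD,Penrose}; it increases with $z$. The second is the mean time for a dimer to reach size $L+1$ if it is not allowed to dissolve; it increases with $\delta$. The third is the probability that a cluster of size $i$ dissolves before reaching size $L+1$.

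We call $\delta$ \emph{admissible} for $z>\rho$ if $\sup_{(0,\delta]}\Phi<z$. All small $\delta$ are admissible.

\begin{lem}\label{lem:geom}
If $\delta$ is admissible for $z_0$ and $0<\delta'<\delta$, there is $\lambda>0$ such that $0\le1-\Pi_{\delta'}(z)/\Pi_\delta(z)\le e^{-\lambda/\veps}$ for all $z\ge z_0$ and small $\veps$. In particular $w_i(z)\le e^{-\lambda/\veps}$ when $\veps i>\delta'$.
\end{lem}

\begin{proof}
There is $\theta<1$ with $b_j/(a_jz)\le\theta$ for $\delta'/2\le\veps j\le\delta$. With $k_0=\lceil\delta'/2\veps\rceil$, this gives $\pi_k\le\theta^{k-k_0}\Pi_\delta$ for $k_0\le k\le L$. Sum over $k>\delta'/\veps$.
\end{proof}

Hence condition \eqref{HN} below does not depend on the choice of an admissible $\delta$.

\begin{hyp}[Small clusters]\label{A2}
For every $z>\rho$, with $\delta$ admissible for $z$,
\begin{align}
&N_\delta^\veps(z)\to N(z)\in[0,\infty),\quad\text{and}\quad N_\delta^\veps(z')/N_\delta^\veps(z)\text{ stays bounded for each }z'>z,\tag{N}\label{HN}\\
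&\lim_{\delta\to0}\,\limsup_{\veps\to0}\,\tau_\delta^\veps(z)=0.\tag{T}\label{HT}
\end{align}
\end{hyp}

The bound on the ratio is automatic when $N>0$. Keeping only the terms $k=i$ in $\tau^\veps_\delta$ and using Fatou's lemma, we see that \eqref{HT} implies
\begin{equation}\label{inta}
\int_0^1\frac{dx}{a(x)}<\infty.
\end{equation}

\begin{hyp}[Initial conditions]\label{A3}
We have $u^\veps(0)\to u^\ini$ and $f^\veps(0)\to\mu^\ini$ weakly in $\Mc$. For each $z>\rho$ and all small $\delta$,
\begin{equation}\tag{I}\label{HI}
\|w(z)\,c^\veps(0)\|\to0.
\end{equation}
We set $m=u^\ini+\int x\,\mu^\ini(dx)$.
\end{hyp}

By Lemma~\ref{lem:geom}, \eqref{HI} is automatic if $\mu^\ini(\{0\})=0$. It only prevents an initial atom at $0$ from dissolving instantly.

\begin{remk}\label{rem:DHY}
The hypotheses of \cite{DHY} imply Assumptions \ref{A1}--\ref{A3}. Indeed, assume \eqref{power} and let $z>\rho=\Phi(0^+)$. For small $\delta$ there is $\theta<1$ with $\pi_k/\pi_i\le\theta^{k-i}$ for $2\le i\le k\le L$. Thus $\tau_\delta^\veps\le C\delta^{1-r_a}$ and $w_i\le C\theta^i$. By dominated convergence,
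\[
N_\delta^\veps(z)=\alpha^\veps z^2\Big(1+\veps^{\eta-r_a}\frac{\beta+o(1)}{2^{r_a}\bar a\,(z-\rho)}\Big)^{-1}.
\]
This gives \eqref{HN}, with the laws of \cite{DHY} in the three cases $\eta>r_a$, $\eta=r_a$ and $\eta<r_a$. Their hypothesis (H7) bounds $\sum_i\veps^{r_a}c_i^\veps(0)\theta^i$ for every $\theta<1$, so $\|wc^\veps(0)\|=O(\veps^{1-r_a})$.
\end{remk}

\section{Main results}\label{sec:results}

\begin{defn}[Proper $N$-solution]
Let $N$ be continuous on $(\rho,\infty)$. A weakly continuous family $\mu_t\in\Mc$, defined on a time interval starting at $0$, is a \emph{proper $N$-solution} with mass $m$ and initial value $\mu^\ini$ if:
\begin{enumerate}
\item[i)] $u(t):=m-\int x\,\mu_t(dx)>\rho$ for all $t$;
\item[ii)] for all $t$ and all $\vphi\in\Cc^1([0,\infty))$ with bounded derivative,
\begin{equation}\label{weak}
\int\vphi\,d\mu_t=\int\vphi\,d\mu^\ini+\int_0^t\!\!\int_{(0,\infty)}v(s,x)\vphi'(x)\,\mu_s(dx)\,ds+\vphi(0)\int_0^tN(u(s))\,ds;
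\end{equation}
\item[iii)] $\mu_t(\{0\})=0$ for almost every $t$.
\end{enumerate}
\end{defn}

This is the $N$-solution of \cite{DHY} with the additional requirement iii), which says that nucleated clusters do enter $(0,\infty)$. Without it, $\mu_t=tN(m)\delta_0$ would be a solution, although it carries no flux at any positive size.

\begin{thm}[Sufficiency]\label{thm:suff}
Let Assumptions \ref{A1}--\ref{A3} hold with $u^\ini>\rho$. Every subsequence has a further subsequence along which $u^\veps\to u$ locally uniformly on $[0,\infty)$ and the following holds. Let $T_*=\inf\{t:u(t)\le\rho\}\in(0,\infty]$. There is a proper $N$-solution $\mu$ on $[0,T_*)$, with mass $m$ and initial value $\mu^\ini$, such that for every $T<T_*$,
\[
f^\veps(t)\to\mu_t\ \text{ weakly, uniformly in }t\in[0,T],\qquad\int_0^T|J_1^\veps(t)-N(u(t))|\,dt\to0.
\]
\end{thm}

Even under \eqref{power}, this adds three things to \cite{DHY}: property iii), the strong convergence of the flux, and uniformity in time when $\eta<r_a$.

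For the converse it is enough to consider initial states made of free particles only.

\begin{thm}[Necessity]\label{thm:nec}
Let Assumption \ref{A1} hold and let $N:(\rho,\infty)\to(0,\infty)$ be continuous. Suppose that, for every $z>\rho$, the solutions with $u^\veps(0)=z$ and $f^\veps(0)=0$ have the following property: every subsequence has a further subsequence converging weakly, uniformly on some interval $[0,T]$ with $T>0$, to a proper $N$-solution with mass $z$. Then \eqref{HN} and \eqref{HT} hold, with this $N$.
\end{thm}

\begin{thm}[The possible laws]\label{thm:laws}
Let $a,b,\rho$ be as in Assumption \ref{A1} and let $N:(\rho,\infty)\to(0,\infty)$. There exist rates satisfying Assumptions \ref{A1} and \ref{A2} with these $a,b,\rho,N$ if and only if \eqref{inta} holds and
\begin{equation}\label{series}
\frac1{N(z)}=\sum_{n\ge2}\frac{q_n}{z^n}\quad\text{for all }z>\rho,\qquad\text{with }q_n\geq0.
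\end{equation}
\end{thm}

Thus every positive law is analytic, and $z^p$ is a law exactly when $p$ is an integer at least $2$. The restriction $r_a<1$ of \cite{DHY} cannot be removed for positive laws.

\begin{remk}
For the rates \eqref{oosawa} we have $\rho=0$ and $\Pi_\delta\sim\pi_{n-1}=(\veps^sz)^{-(n-2)}$, so $N_\delta^\veps(z)\to z^n$. The terms $i<n$ and $i\ge n$ of $\tau_\delta^\veps$ have sums of order $\veps^{1-r-s(n-3)}$ and $\delta^{1-r}$ respectively. The illustrating result therefore follows from Theorems \ref{thm:nec} and \ref{thm:strong}.
\end{remk}

\section{The compactness estimates}\label{sec:compact}

\subsection{The linear system}\label{sec:linear}

This subsection uses only Assumption \ref{A1}. Given a continuous function $z(t)\geq0$, let $\Jc_1(e)=-b_2e_2$ and $\Jc_i(e)=a_ize_i-b_{i+1}e_{i+1}$ for $i\ge2$. We consider
\begin{equation}\label{lin}
\veps\dot e_i=\Jc_{i-1}(e)-\Jc_i(e)+\veps S_i,\qquad i\ge2,
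\end{equation}
with $e\in\Cc([t_0,t_1];\ell^1)$ and $S\in L^1(t_0,t_1;\ell^1)$. By an \emph{input} $Q(t)$ we mean the source $\veps S_i=Q\indic{i=2}$. So $c^\veps$ solves \eqref{lin} with $z=u^\veps$ and input $\alpha(u^\veps)^2$.

For $S=0$, \eqref{lin} is the forward equation of the birth-death chain $\xi_t$ on $\{1,2,\dots\}$ that is absorbed at $1$ and has generator $\veps^{-1}\Ac_{z(t)}$, where
\[
(\Ac_z\vphi)_i=a_iz(\vphi_{i+1}-\vphi_i)+b_i(\vphi_{i-1}-\vphi_i),\qquad i\ge2.
\]
The rates grow at most linearly, so the chain does not explode. Duhamel's formula then gives a solution of \eqref{lin}, which is non-negative if the data and the source are. It is unique by the next lemma. Both parts of the lemma are standard in nature; for the maximum principle on BD tails, see for instance \cite{CEL}.

\begin{lem}\label{lem:lin}
\emph{(i) Contraction.} If $(\vphi_i)_{i\ge1}$ is non-negative and constant for large $i$, then
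\begin{equation}\label{kato}
\|\vphi e(t)\|+\vphi_1\int_{t_0}^tb_2|e_2|\le\|\vphi e(t_0)\|+\int_{t_0}^t\Big(\|\vphi S\|+\sum_{i\ge2}|e_i|(\Ac_z\vphi)_i\Big).
\end{equation}
For $\vphi=1$ the last sum vanishes.

\emph{(ii) Comparison.} Let $e,\bar e\geq0$ have the same initial value, and solve \eqref{lin} with $z\le\bar z$ and continuous inputs $Q\le\bar Q$. Then $\sum_{j\ge i}e_j(t)\le\sum_{j\ge i}\bar e_j(t)$ for all $i\ge2$ and all $t$.
\end{lem}

\begin{proof}
(i) Almost everywhere, $\veps\frac d{dt}|e_i|\le\Jc_{i-1}(|e|)-\Jc_i(|e|)+\veps|S_i|$. Multiply by $\vphi_i$, sum over $2\le i\le n$ and integrate in time. Since $\sum_nn^{-1}\int|\Jc_n(|e|)|<\infty$, the boundary term at $n$ vanishes along a subsequence.

(ii) Summing the equations in the same way shows that the $\Cc^1$ functions $D_i=\veps\sum_{j\ge i}(e_j-\bar e_j)$ satisfy
\[
\veps\dot D_i\le a_{i-1}z\,(D_{i-1}-D_i)+b_i(D_{i+1}-D_i),
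\]
where the first term is absent for $i=2$. Also $D_i(t_0)=0$, and $D_i\to0$ uniformly in time as $i\to\infty$. For $\kappa>0$, a positive supremum of $D_i(t)-\kappa(t-t_0)$ over $(i,t)$ would be attained. At that point $\kappa\le\dot D_i\le0$, which is impossible.
\end{proof}

Now let $z>0$ be constant and fix $\delta$. Besides $w=w(z)$ we use the sequence
\[
M_i(z)=\sum_{k=i}^Ld_k,\qquad d_k=\veps\sum_{j=2}^k\frac{\pi_k}{a_jz\,\pi_j}.
\]
We have $w_1=1$ and $M_1=M_2=\tau_\delta^\veps(z)$, and both sequences vanish for $i>L$. The identities $a_iz\pi_i=b_i\pi_{i-1}$ and $a_izd_i=\veps+b_id_{i-1}$ give, for $i\ge2$,
\begin{equation}\label{harm}
(\Ac_{z'}w)_i\le b_{L+1}w_L\indic{i=L+1},\qquad(\Ac_{z'}M)_i\le-\veps\indic{i\le L}+b_{L+1}d_L\indic{i=L+1},
\end{equation}
with equality when $z'=z$. The inequalities hold for all $z'\ge z$, because $w$ and $M$ are non-increasing.

Let $\zeta$ and $H$ be the hitting times of $1$ and $L+1$ for the chain with constant $z$, and let $\sigma=\min(\zeta,H)$. Optional stopping gives $\Pb_i(\zeta<H)=w_i$ and $\Eb_2\sigma=M_2-M_1w_2$. With $Q=\alpha z^2$, this means
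\begin{equation}\label{prob}
Q\,\Pb_2(H<\zeta)=N_\delta^\veps(z),\qquad Q\,\Eb_2\sigma=N_\delta^\veps(z)\,\tau_\delta^\veps(z).
\end{equation}
The solution of \eqref{lin} with zero data and input $Q$ is $\veps e_i(t)=Q\int_0^t\Pb_2(\xi_s=i)\,ds$. We call it the \emph{frozen solution}, and denote its norm by $G_z(t)$. Since $\Pb_2(\zeta>s)\le\Pb_2(H<\zeta)+\Pb_2(\sigma>s)$,
\begin{equation}\label{G}
G_z(t)=Q\int_0^t\Pb_2(\zeta>s)\,ds\le N_\delta^\veps(z)\big(t+\tau_\delta^\veps(z)\big).
\end{equation}

\subsection{Uniform bounds and equicontinuity}

For the rest of this section Assumptions \ref{A1}--\ref{A3} hold. Fix $T>0$ and $Z>\max(\rho,\sup_\veps m^\veps)$, so that $u^\veps\le Z$. By \eqref{G},
\begin{equation}\label{Glim}
\limsup_{\veps\to0}G_z(t)\le tN(z),\qquad z>\rho.
\end{equation}
Let $\mu_t^\veps=\veps\sum_ic_i(t)\delta_{\veps i}$. The following bounds show that $\mu_t^\veps$ and $f^\veps(t)$ have the same weak limits.

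\begin{lem}\label{lem:bounds}
We have $\sup_{t\le T}\|c^\veps(t)\|\le C$ and
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{\veps\to0}\,\sup_{t\le T}\int_R^\infty x\,\mu^\veps_t(dx)=0.
\end{equation}
Moreover $\{u^\veps\}$ is relatively compact in $\Cc([0,T])$.
\end{lem}

\begin{proof}
Comparison with $\bar z=Z$ gives $\|c(t)\|\le\|c(0)\|+G_Z(t)\le C$. Note also that $\int_0^tJ_1=\|c(t)\|-\|c(0)\|$.

Take $\vphi_i=\vphi_R(\veps i)$ in \eqref{weakeps}, with $\vphi_R(x)=x^2/(R+x)$. At $x=\veps i$ we have $0\le\vphi_{i+1}-\vphi_i\le4\veps x/(R+x)$ and $J_i\le KZ(1+x)c_i$. Hence
\[
\int\vphi_R\,d\mu_t^\veps\le\int\vphi_R\,d\mu_0^\veps+\frac CR+4KZ\int_0^t\!\!\int\vphi_R\,d\mu_s^\veps\,ds.
\]
Since $x\le2\vphi_R(x)$ for $x\ge R$, and $\int\vphi_R\,d\mu^\ini\to0$ as $R\to\infty$, Gr\"onwall's lemma gives \eqref{tight}.

Finally take $\vphi_i=(\veps i-\delta)_+$. Since $0\le x-(x-\delta)_+\le\delta$, conservation of mass yields $|u^\veps(t)-u^\veps(s)|\le C\delta+C_\delta|t-s|$. The Arzel\`a-Ascoli theorem applies.
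\end{proof}

\subsection{The quasi steady state}

Fix $\rho<z_0<z_1<Z$. Let $\delta$ be admissible for $z_0$, and so small that $\tau_\delta^\veps(z_0)\le1$ for small $\veps$. With $\chi_k=\chi(\veps k/\delta)$, define
\[
\widetilde N(z)=\frac{\alpha z^2}{\sum_{k\ge1}\chi_k\pi_k(z)},\qquad
g_i(z)=\frac{\widetilde N(z)}{a_iz}\sum_{k\ge i}\chi_k\frac{\pi_k(z)}{\pi_i(z)},\qquad
\gamma_i=\frac1{a_iz_0}\sum_{k=i}^L\frac{\pi_k(z_0)}{\pi_i(z_0)}.
\]
Note that $\|\gamma\|=\tau_\delta^\veps(z_0)$. Since $b_{i+1}g_{i+1}=\widetilde N\sum_{k>i}\chi_k\pi_k/\pi_i$ for $i\geq1$, the BD fluxes of $g$ are exactly
\begin{equation}\label{fluxg}
\alpha z^2-b_2g_2=\widetilde N=\widetilde N\chi_1,\qquad a_izg_i-b_{i+1}g_{i+1}=\widetilde N\chi_i\quad(i\ge2).
\end{equation}
The next lemma shows that a bound at $z_0$ also controls the sensitivity of $g$ to the concentration at all larger values.

\begin{lem}\label{lem:g}
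Uniformly for $z\in[z_1,Z]$, we have $|\widetilde N-N_\delta^\veps|\le e^{-\lambda/\veps}$, $\widetilde N\to N$, and
\[
g_i(z)+|g_i'(z)|\le C\gamma_i\qquad(i\ge2).
\]
The function $N$ is non-decreasing and locally Lipschitz on $(\rho,\infty)$.
\end{lem}

\begin{proof}
Since $N^\veps_\delta\le\widetilde N\le N^\veps_{\delta/2}$, Lemma~\ref{lem:geom} and \eqref{HN} give the first bound and the pointwise convergence.

A polynomial $P$ in $1/z$ with non-negative coefficients is convex and non-increasing in $z>0$. Therefore
\begin{equation}\label{convex}
P(z)+(z-z_0)|P'(z)|\le P(z_0),\qquad z\ge z_0.
\end{equation}
Applying this to $P=1/\widetilde N$, we obtain on $[z_1,Z]$
\[
0\le\widetilde N'(z)\le\frac{\widetilde N(Z)}{z_1-z_0}\,\frac{\widetilde N(Z)}{\widetilde N(z_0)}\le C.
\]
The constant is independent of $\delta$ by Lemma~\ref{lem:geom}. This gives the uniform convergence and the properties of $N$. Now apply \eqref{convex} to $P=g_i/\widetilde N$, for which $P(z_0)\le\gamma_i$.
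\end{proof}

For an interval $I=[t_0,t_1]\subset[0,T]$, let $c^I$ and $p^I$ solve \eqref{lin} on $[0,T]$ with $z=u^\veps$ and zero data. The first has the input $\alpha(u^\veps)^2\indic I$. The second has the non-negative interior source
\begin{equation}\label{source}
S_i=\widetilde N(u^\veps)\,\frac{\chi_{i-1}-\chi_i}\veps\,\indic I.
\end{equation}

\begin{propo}\label{prop:main}
Suppose that $u^\veps\ge z_1$ on $I$ for small $\veps$. Then
\begin{equation}\label{main1}
\int_I|\dot u^\veps|\,dt\le C,\qquad\sup_{t\le T}\|c^I(t)-p^I(t)\|\le C\tau_\delta^\veps(z_0).
\end{equation}
If $I=[0,T]$, then also, with $w=w(z_0)$,
\begin{equation}\label{main2}
\int_0^T|J_1^\veps-N_\delta^\veps(u^\veps)|\,dt\le\|wc^\veps(0)\|+C\|w\gamma\|+e^{-\lambda/\veps}.
\end{equation}
\end{propo}

\begin{proof}
Let $V=\int_I|\dot u^\veps|$, which is finite for each $\veps$. By \eqref{fluxg}, the sequence $r=c^I-p^I-g(u^\veps)$ solves \eqref{lin} on $I$, with initial value $-g(u^\veps(t_0))$ and source $-\dot u^\veps g'(u^\veps)$. Contraction and Lemma~\ref{lem:g} give
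\begin{equation}\label{rest}
\sup_I\|r\|+\int_Ib_2|r_2|\le C\tau_\delta^\veps(z_0)(1+V).
\end{equation}
Since $c\ge c^I$ and $p^I\geq0$,
\[
J_1\le\alpha(u^\veps)^2-b_2g_2(u^\veps)-b_2r_2=\widetilde N(u^\veps)-b_2r_2.
\]
Thus $\int_I(J_1)_+\le C(1+V)$. Dropping the fragmentation terms of the other fluxes in \eqref{BD}, we get
\[
-\dot u^\veps\le2\veps(J_1)_++KZ(\|c\|+m^\veps).
\]
Hence $V\le Z+2\int_I(-\dot u^\veps)_+\le C+C\veps(1+V)$, and so $V\le C$. The second bound in \eqref{main1} now follows on $I$ from \eqref{rest}. After $t_1$, the difference $c^I-p^I$ has no source, so its norm does not increase.

Let $I=[0,T]$. The sequence $e=c-g(u^\veps)$ solves \eqref{lin} with source $S-\dot u^\veps g'(u^\veps)$, where $S$ is given by \eqref{source}. Moreover $J_1-\widetilde N(u^\veps)=-b_2e_2$. Apply \eqref{kato} with $\vphi=w$ and use \eqref{harm}:
\[
\int_0^T|J_1-\widetilde N(u^\veps)|\le\|wc(0)\|+C(1+V)\|w\gamma\|+\int_0^T\big(\|wS\|+b_{L+1}w_Lc_{L+1}\big).
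\]
The source $S$ is supported in $\veps i>\delta/2$, and $c_{L+1}\le C/\veps$. By Lemma~\ref{lem:geom}, the last integral is exponentially small.
\end{proof}

\begin{remk}
In the setting of Remark~\ref{rem:DHY}, $\gamma_i\le C(\veps i)^{-r_a}$ and $w_i\le C\theta^i$. The error \eqref{main2} of the quasi steady state approximation is then $O(\veps^{1-r_a})$, for every $\eta$.
\end{remk}

\section{Identification of the boundary term}\label{sec:identif}

\subsection{Proof of Theorem \ref{thm:suff} -- Sufficiency}

By Lemma~\ref{lem:bounds} we may assume that $u^\veps\to u$ locally uniformly. Let $T<T_*$ and choose $\rho<z_0<z_1<\min_{[0,T]}u$. By \eqref{main2}, \eqref{HI} and Lemma~\ref{lem:g},
\[
\limsup_{\veps\to0}\int_0^T|J_1^\veps-N(u)|\,dt\le C\limsup_{\veps\to0}\tau_\delta^\veps(z_0).
\]
Letting $\delta\to0$ proves the convergence of the flux.

Let $\vphi\in\Cc_c^1([0,\infty))$ be constant near $0$. By \eqref{weakeps} and the convergence of the flux, the functions $t\mapsto\int\vphi\,d\mu_t^\veps$ are equicontinuous on $[0,T]$. Such $\vphi$ are uniformly dense in $\Cc_c([0,\infty))$. Lemma~\ref{lem:bounds} and a diagonal extraction therefore give $\mu_t^\veps\to\mu_t$ weakly, uniformly on $[0,T]$ for each $T<T_*$. The rates converge uniformly near the support of $\vphi'$, so \eqref{weakeps} gives \eqref{weak} for these $\vphi$. The general case follows by dominated convergence.

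It remains to prove iii). Take $\vphi_i=M_i(z_0)$ in \eqref{weakeps}. Using $M_i\le M_1=M_2=\tau_\delta^\veps(z_0)$, the identity $\int_0^TJ_1=\|c(T)\|-\|c(0)\|$ and \eqref{harm}, we find
\[
\int_0^T\mu_t^\veps([0,\delta])\,dt\le\tau_\delta^\veps(z_0)\|c(T)\|+b_{L+1}d_L\int_0^Tc_{L+1}\,dt.
\]
For $\delta/2\le\veps k\le\delta$ we have $d_k=(\veps+b_kd_{k-1})/(a_kz_0)\le C_\delta\veps+\theta d_{k-1}$ with $\theta<1$. As $d_k\le\tau_\delta^\veps(z_0)\le1$ for all $k\le L$, this yields $d_L\le C_\delta\veps$. Passing to the limit,
\[
\int_0^T\mu_t(\{0\})\,dt\le C\limsup_{\veps\to0}\tau_\delta^\veps(z_0)+C_\delta\int_0^T\mu_t(\{\delta\})\,dt.
\]
The last integral vanishes for all but countably many $\delta$. Let $\delta\to0$ outside this countable set. \qed

\subsection{Proof of Theorem \ref{thm:nec} -- Necessity}

Fix $z>\rho$ and $0<\kappa<N(z)/5$. We claim that every subsequence has a further subsequence along which, for some admissible $\delta$,
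\begin{equation}\label{claim}
\limsup|N_\delta^\veps(z)-N(z)|\le\kappa,\qquad\limsup\tau_\delta^\veps(z)\le\frac{4\kappa}{N(z)-\kappa}.
\end{equation}
The first bound gives \eqref{HN}, by Lemma~\ref{lem:geom}. The second gives \eqref{HT}. Indeed, if \eqref{HT} failed at $z$, monotonicity in $\delta$ would give $\tau_0>0$ and a single subsequence along which $\liminf\tau_\delta^\veps(z)\ge\tau_0$ for every $\delta$.

To prove the claim, choose $\bar z>z$ with $N(\bar z)<N(z)+\kappa$. Extract a subsequence along which the solutions starting from $z$ and $\bar z$ converge to proper $N$-solutions $(\mu,u)$ and $(\bar\mu,\bar u)$. By \eqref{weak} with $\vphi=1$ and by iii), we can choose first a small $t\in(0,1]$, and then an admissible $\delta$, such that $\bar u>z$ on $[0,t]$ and
\[
\bar\mu_t([0,\infty))<t(N(z)+\kappa),\qquad\mu_t((\delta,\infty))>t(N(z)-\kappa).
\]
For small $\veps$ we have $u^\veps\le z\le\bar u^\veps$ on $[0,t]$. By comparison, the tails of the frozen solution at $z$ lie between those of the two BD solutions. With $Q=\alpha z^2$, we obtain
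\begin{equation}\label{sandwich}
Q\int_0^t\Pb_2(\zeta>s)\,ds\le t(N(z)+\kappa),\qquad Q\int_0^t\Pb_2(\xi_s>L)\,ds\ge t(N(z)-\kappa).
\end{equation}

The second inequality and \eqref{prob} give $N_\delta^\veps(z)\ge N(z)-\kappa$. The first inequality and the strong Markov property give
\[
N(z)+\kappa\ge Q\,\Pb_2(\zeta>t)\ge N_\delta^\veps(z)\,\Pb_{L+1}(\zeta>t).
\]
Apply \eqref{kato}, with $\vphi=w(z)$, to the law of the chain started at $L+1$. This gives $\Pb_{L+1}(\zeta\le t)\le tb_{L+1}w_L/\veps$, which tends to $0$ by Lemma~\ref{lem:geom}. The first half of \eqref{claim} follows.

The events $\{\sigma>s\}$ and $\{\xi_s>L\}$ are disjoint subsets of $\{\zeta>s\}$. Subtracting the inequalities \eqref{sandwich}, we get
\[
Q\int_0^t\Pb_2(\sigma>s)\,ds\le2\kappa t,\qquad\text{and so}\qquad Q\,\Pb_2(\sigma>t)\le2\kappa.
\]
A path from $2$ to $L+1$ visits every $i\in\{2,\dots,L\}$. Hence $\Pb_2(\sigma>t)\ge\Pb_2(H<\zeta)\,\Pb_i(\sigma>t)$, and
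\[
\max_{2\le i\le L}\Pb_i(\sigma>t)\le\frac{2\kappa}{N(z)-\kappa}\le\frac12.
\]
By the Markov property, $\Pb_2(\sigma>s+nt)\le2^{-n}\Pb_2(\sigma>s)$. Integrate over $s\in[0,t]$ and sum over $n\geq0$. This gives $N_\delta^\veps(z)\tau_\delta^\veps(z)=Q\,\Eb_2\sigma\le4\kappa t\le4\kappa$, which completes the proof of \eqref{claim}. \qed

\subsection{Proof of Theorem \ref{thm:laws} -- The possible laws}

Suppose that Assumptions \ref{A1} and \ref{A2} hold with $N>0$. We already know \eqref{inta}. With $q_n^\veps=\pi_{n-1}(1)/\alpha^\veps$, we have
\[
\frac1{N_\delta^\veps(z)}=\sum_{n=2}^{L+1}q_n^\veps z^{-n}.
\]
For any $z_0>\rho$ and $\delta$ admissible for $z_0$, condition \eqref{HN} gives $q_n^\veps\le Cz_0^n$ for $n\le L+1$. Extract a subsequence such that $q_n^\veps\to q_n$ for every $n$. Dominated convergence gives \eqref{series} for $z>z_0$, hence for all $z>\rho$.

Conversely, assume \eqref{inta} and \eqref{series}. For an integer $\ell\geq2$, let $q_{n,\ell}=q_n+\ell^{-n}$ and $R_\ell=\max_{2\le n,n'\le\ell+1}q_{n,\ell}/q_{n',\ell}$. Let $\ell=\ell_\veps\to\infty$ so slowly that $\sqrt\veps\,\ell^\ell R_\ell\to0$. Let $x_\veps\ge\sqrt\veps$ tend to $0$ so slowly that
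\[
\sum_{x_\veps\le\veps i\le\delta}\frac\veps{a(\veps i)}\le\int_0^\delta\frac{dx}{a(x)}+o(1),\qquad\text{uniformly in }\delta\le1.
\]
Define $\alpha^\veps=1/q_{2,\ell}$ and
\[
(a_i^\veps,b_i^\veps)=\begin{cases}(1,\ q_{i+1,\ell}/q_{i,\ell}),&2\le i\le\ell,\\(1,\ \veps),&\ell<i<x_\veps/\veps,\\(a(\veps i),\ b(\veps i)),&i\ge x_\veps/\veps.\end{cases}
\]
Assumption \ref{A1} holds. Given $z>\rho$, there is $\theta<1$, the same for all small $\delta$, with $\pi_k\le\theta\pi_{k-1}$ for $\ell<k\le L$. Therefore
\[
\frac1{N_\delta^\veps(z)}=\sum_{n=2}^{\ell+1}q_{n,\ell}z^{-n}+O(q_{\ell+1,\ell}z^{-\ell-1})\to\frac1{N(z)}.
\]
Separating the terms $i\le\ell$ and $i>\ell$, we also get
\[
\tau_\delta^\veps(z)\le C\veps\ell^2R_\ell\max(1,z^{-\ell})+C\sum_{\ell<i\le L}\frac\veps{a_i^\veps}\le C\int_0^\delta\frac{dx}{a(x)}+o(1).
\]
This proves \eqref{HN} and \eqref{HT}. \qed

\section{Extension to a density}\label{sec:density}

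We now ask for some regularity, at positive macroscopic sizes only.

\begin{hyp}\label{A4}
The functions $a,b$ are Lipschitz on $[x_0,\infty)$ for every $x_0>0$. The quotients $(a^\veps(\cdot+\veps)-a^\veps)/\veps$ and $(b^\veps(\cdot+\veps)-b^\veps)/\veps$ converge to $a'$ and $b'$ in $L^1_{loc}(0,\infty)$.
\end{hyp}

The second condition follows from the first if $a_i^\veps=a(\veps i)$ and $b_i^\veps=b(\veps i)$ outside a range of sizes $i=o(1/\veps)$.

\begin{thm}[Strong convergence]\label{thm:strong}
Let Assumptions \ref{A1}--\ref{A4} hold with $u^\ini>\rho$.
\begin{enumerate}
\item[(i)] The proper $N$-solution with mass $m$ and initial value $\mu^\ini$ is unique, and the whole sequence converges to it on $[0,T_*)$. If $b\ge\rho a$, in particular if $\rho=0$, then $T_*=\infty$.
\item[(ii)] If $f^\veps(0)\to f^\ini$ in $L^1$, then $\mu_t=f(t,x)dx$ and, for every $T<T_*$,
\begin{equation}\label{strong}
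\sup_{t\le T}\int_0^\infty(1+x)\,|f^\veps(t,x)-f(t,x)|\,dx\to0.
\end{equation}
\item[(iii)] If $f^\veps(0)\to f^\ini$ only weakly in $L^1$, then $\mu_t=f(t,x)dx$ and $f^\veps(t)\to f(t)$ weakly in $L^1((1+x)dx)$, uniformly on $[0,T]$ for every $T<T_*$.
\end{enumerate}
\end{thm}

Part (iii) covers the exact power laws with $r_a<r_b$ that were left open in \cite[Section 6]{DHY}.

To go beyond $T_*$, we need small clusters to dissolve quickly when $u<\rho$. The relevant time is given by the sum defining $\tau_\delta^\veps$, taken over the opposite triangle.

\begin{hyp}\label{A5}
We have $\Phi(0^+)=\rho>0$, and $a\Phi'$ is bounded above near $0$. For every $z\in(0,\rho)$,
\[
\lim_{\delta\to0}\limsup_{\veps\to0}\hat\tau_\delta^\veps(z)=0,\qquad\text{where}\quad\hat\tau_\delta^\veps(z)=\veps\sum_{1\le k<i\le L}\frac{\pi_k(z)}{a_i^\veps z\,\pi_i(z)}.
\]
\end{hyp}

Given a continuous $u$ and $x>0$, let $X(t;s,x)$ solve $\partial_tX=v(t,X)$ with $X(s;s,x)=x$, until the time $t^\dagger(s,x)\le\infty$ at which it reaches $0$. Set $X=0$ afterwards. Since $X$ is non-decreasing in $x$, the limit $X(t;s,0^+)$ exists.

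\begin{thm}[Across the threshold]\label{thm:global}
Let Assumptions \ref{A1}--\ref{A5} hold, with any $u^\ini\ge0$ and with $f^\veps(0)\to f^\ini$ in $L^1$. Take any subsequence along which $u^\veps\to u$ locally uniformly on $[0,\infty)$; such subsequences exist by Lemma~\ref{lem:bounds}. Suppose that
\begin{equation}\label{crit}
N(\rho^+)=0\qquad\text{or}\qquad\{t:u(t)=\rho\}\text{ has measure zero}.
\end{equation}
Then \eqref{strong} holds along this subsequence for every $T<\infty$. The limit satisfies $u+\int xf\,dx=m$ and, for $\vphi\in\Cc_c((0,\infty))$ extended by $\vphi(0)=0$,
\begin{equation}\label{repr}
\int\vphi f(t)\,dx=\int\vphi(X(t;0,x))f^\ini(x)\,dx+\int_{\{s\le t\,:\,u(s)>\rho\}}\vphi(X(t;s,0^+))\,N(u(s))\,ds.
\end{equation}
\end{thm}

Formula \eqref{repr} says that clusters enter at rate $N(u)$ when $u>\rho$, follow the LS characteristics, and disappear on returning to $0$.

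\begin{remk}
Consider rates with a surface tension term: $\alpha^\veps=\alpha$, $a_i^\veps=(\veps i)^r$ and $b_i^\veps=a_i^\veps\,\Phi(\veps i)(1+i^{-1/3})$, where $0\le r<1$ and $\Phi(x)=\rho/(1+x)$. For small $\delta$, the ratios $\pi_k/\pi_i$ in $\tau_\delta^\veps$ (for $z>\rho$) and in $\hat\tau_\delta^\veps$ (for $z<\rho$) are at most $C\theta^{|k-i|}$ with $\theta<1$. All the assumptions on the rates hold, and
\[
N(z)=\alpha z^2\Big(\sum_{k\ge1}(\rho/z)^{k-1}\prod_{j=2}^k(1+j^{-1/3})\Big)^{-1},\qquad N(\rho^+)=0.
\]
\end{remk}

\begin{remk}
Condition \eqref{crit} cannot be dropped. Take $\alpha^\veps=a_i^\veps=1$, $b_2^\veps=\sqrt\veps$ and $b_i^\veps=\rho$ for $i\ge3$. The assumptions on the rates hold, with $N(z)=z^2$. Start from $f^\veps(0)=0$ and $u^\veps(0)=\rho+\kappa$. By Theorem~\ref{thm:strong}, $\liminf\|c^\veps(1)\|\ge\rho^2$, while $\int xf^\veps dx\le\kappa$. If $\kappa=\kappa_\veps\to0$ slowly enough, $f^\veps(1)$ concentrates at $0$ and has no subsequence converging in $L^1$.
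\end{remk}

\subsection{Technical results}

Write $h_\kappa$ for the mollification in $x$ of a function $h$, at scale $\kappa$. We use the commutator lemma \cite[Lemma II.1]{DL} in the following form. If $h$ is bounded and $v$ is locally Lipschitz in $x$, uniformly in $t$, then $(v\partial_xh)_\kappa-v\partial_xh_\kappa$ and $(\partial_x(vh))_\kappa-\partial_x(vh_\kappa)$ tend to $0$ in $L^1(0,T;L^1_{loc})$.

\begin{lem}\label{lem:unique}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A4}, two proper $N$-solutions on $[0,T]$ with the same mass and initial value coincide.
\end{lem}

\begin{proof}
As in \cite{Laurencot,CHY}, we estimate the tails. We weight them by $1/v$ near the origin, which avoids any derivative of the rates there.

Let $(\mu^1,u_1)$ and $(\mu^2,u_2)$ be the two solutions, let $v_1=au_1-b$, and set $E(t,x)=(\mu_t^1-\mu_t^2)((x,\infty))$. Then $E(t)$ is bounded in $L^1\cap L^\infty$, and $u_2-u_1=\int E\,dx$. Taking $\vphi(x)=x$ in \eqref{weak} shows that $u_1$ is Lipschitz. Taking $\vphi=1$ and using iii) gives
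\begin{equation}\label{trace}
|E(t,0^+)|\le C\int_0^t|u_1-u_2|\,ds\quad\text{for almost every }t.
\end{equation}
Taking primitives of test functions gives $\partial_tE+v_1\partial_xE=(u_1-u_2)a\mu^2$ on $x>0$, with $E(0)=0$. We mollify this equation and use the commutator lemma. For Lipschitz $\psi\ge0$ with compact support in $[0,T]\times(0,\infty)$, we obtain
\begin{equation}\label{renorm}
\int\psi|E|(t)\,dx\le\int_0^t\!\!\int\big(\partial_t\psi+\partial_x(v_1\psi)\big)|E|\,dx\,ds+\int_0^t|u_1-u_2|\int a\psi\,d\mu_s^2\,ds.
\end{equation}

Fix $\delta$ admissible for $\min u_1$; the constants below may depend on it. On $(0,\delta]$ we have $a/C\le v_1\le C$. Let
\[
\omega(t,x)=\frac{\chi(x/\delta)}{v_1(t,x)}+1-\chi(x/\delta).
\]
Then $v_1\omega=1$ near $0$, and
\[
\omega\ge1/C,\qquad a\omega\le C(1+x),\qquad|\partial_t\omega|\le C\omega,\qquad|\partial_x(v_1\omega)|\le C.
\]
By \eqref{inta}, the function $W(t)=\int\omega|E|\,dx$ is bounded. Also $|u_1-u_2|\le CW$.

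Take $\psi=\omega\,(1-\chi(nx))\chi(x/n)$ in \eqref{renorm} and let $n\to\infty$. The cut-off at infinity contributes nothing, since $E\in L^1$. The cut-off at $0$ contributes $\int_0^t|E(s,0^+)|\,ds$. With \eqref{trace}, we get $W(t)\le C\int_0^tW$, so $W=0$.
\end{proof}

From now on $u^\veps\to u$ locally uniformly. For non-negative $h^0\in L^1(0,\infty)$ and $S\in L^1((0,T)\times(0,\infty))$, let $\nu=\delta_0(ds)\,h^0(x)dx+S\,ds\,dx$. Define $h=\Tc(h^0,S)$ by
\[
\int\vphi\,h(t)\,dx=\int_{s\le t}\vphi(X(t;s,x))\,\nu(ds,dx),\qquad\vphi\in\Cc_c((0,\infty)).
\]
The flow is locally bi-Lipschitz where it is positive. So $h(t)$ is a function, and $\|h(t)\|_{L^1}\le\|h^0\|_{L^1}+\|S\|_{L^1}$.

Let $p^\veps$ solve \eqref{lin} with $z=u^\veps$, and with data and source converging in $L^1$ to $h^0$ and $S$. By linearity and contraction, when studying its limit we may split $\nu$ into finitely many pieces and discard a piece of small mass. The next lemma is a consistency argument of the kind used for upwind schemes \cite{Boyer}.

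\begin{lem}\label{lem:bulk}
Let Assumptions \ref{A1} and \ref{A4} hold. If $t^\dagger>T$ holds $\nu$-almost everywhere, then $p^\veps\to\Tc(h^0,S)$ in $\Cc([0,T];L^1)$.
\end{lem}

\begin{proof}
We may assume that $h^0$ and $S$ are bounded, and that $\nu$ is carried by a compact subset of the open set $\{t^\dagger>T\}$. Then $h$ is bounded, is supported in a fixed compact subset of $(0,\infty)$, and solves $\partial_th+\partial_x(vh)=S$. By the commutator lemma, $S^\kappa:=\partial_th_\kappa+\partial_x(vh_\kappa)\to S$ in $L^1$.

For fixed small $\kappa$, the sequence $y_i(t)=h_\kappa(t,\veps i)$ solves \eqref{lin} with source
\[
\dot y_i+u^\veps\,\frac{a_iy_i-a_{i-1}y_{i-1}}\veps-\frac{b_{i+1}y_{i+1}-b_iy_i}\veps.
\]
By the discrete product rule and Assumption \ref{A4}, this source tends to $S^\kappa$ in $L^1$. Contraction gives
\[
\limsup_{\veps\to0}\sup_{t\le T}\|p^\veps(t)-h_\kappa(t)\|_{L^1}\le\|h^0-h^0_\kappa\|_{L^1}+\|S-S^\kappa\|_{L^1}.
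\]
Letting $\kappa\to0$ shows that $p^\veps$ is Cauchy in $\Cc([0,T];L^1)$, with limit $h$.
\end{proof}

The last two lemmas are needed only for Theorem~\ref{thm:global}.

\begin{lem}\label{lem:sub}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A5} hold, and consider the chain with constant $z\in(0,\rho)$. For small $\delta$ and all $s,t>0$,
\[
\max_{2\le i\le\delta/2\veps}\Pb_i(\zeta>s)\le\frac{\hat\tau_\delta^\veps(z)}s+o(1),\qquad G_z(t)\to0.
\]
\end{lem}

\begin{proof}
The sequence $\widehat M_i=\veps\sum_{k<i}\sum_{k<j\le L}\pi_k/(a_jz\pi_j)$ satisfies $0\le\widehat M\le\hat\tau_\delta^\veps$, and $\Ac_z\widehat M=-\veps$ on $\{2,\dots,L\}$. Thus $\Eb_i\sigma\le\hat\tau_\delta^\veps$.

Take $\delta$ so small that $\hat\tau_\delta^\veps$ is bounded and $\inf_{(0,\delta]}\Phi>z$. Let $i_0=\lfloor\delta/2\veps\rfloor+1$. The terms $i=i_0$ of $\hat\tau_\delta^\veps$ give $\Pi_{\delta/2}\le C\pi_{i_0}/\veps$. Also $\pi_{i_0}\le\theta^{L-i_0}\pi_L$ for some $\theta<1$. Hence $\Pi_{\delta/2}/\Pi_\delta\to0$. For $i<i_0$, this ratio bounds $\Pb_i(H<\zeta)=1-w_i$, and the first assertion follows by Markov's inequality. It also follows that, for all small $\delta$,
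\[
N_\delta^\veps(z)\le N_{\delta/2}^\veps(Z)\,\Pi_{\delta/2}(z)/\Pi_\delta(z)\to0.
\]

Let $Q=\alpha z^2$. By comparison, $Q\,\Pb_2(\zeta>s)\le G_z(s)/s\le G_Z(s)/s$. Distinguishing whether $\xi_s>\delta/2\veps$ or not, we obtain
\[
Q\,\Pb_2(\zeta>2s)\le N_{\delta/2}^\veps(z)+\frac{G_Z(s)}s\Big(\frac{\hat\tau_\delta^\veps(z)}s+o(1)\Big).
\]
As $\delta$ is arbitrarily small, the left side tends to $0$. Since $G_z(t)\le G_Z(2s)+tQ\,\Pb_2(\zeta>2s)$, \eqref{Glim} gives $\limsup G_z(t)\le2sN(Z)$. Let $s\to0$.
\end{proof}

\begin{lem}\label{lem:absorb}
Under Assumptions \ref{A1}, \ref{A2}, \ref{A4} and \ref{A5}, the conclusion of Lemma~\ref{lem:bulk} holds without any condition on $t^\dagger$.
\end{lem}

\begin{proof}
\emph{Step 1: almost all exits occur when $u<\rho$.} This is a variant of the Sard-type argument of \cite{Bardos}. An exit with $u(t^\dagger)>\rho$ is impossible, since $v>0$ near such a boundary point.

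Fix $s$ and $R$, and let $A(x)=\int_0^xdy/a(y)$. Consider characteristics $X_1,X_2$ starting at time $s$ from $x_1<x_2\le R$, with exit times $t_1\le t_2\le T$. We have $\frac d{dt}A(X_k)=u-\Phi(X_k)$. The upper bound on $a\Phi'$ gives $\frac d{dt}(A(X_2)-A(X_1))\ge-C(A(X_2)-A(X_1))$ up to time $t_1$. Therefore
\[
A(x_2)-A(x_1)\le CA(X_2(t_1))=C\int_{t_1}^{t_2}\big(\Phi(X_2(t))-u(t)\big)\,dt.
\]
In particular $t_1<t_2$. If $u(t_2)=\rho$ and $t_2-t_1\le T/n$, the integrand is $o(1)$ as $n\to\infty$, uniformly in $x_1,x_2$. Split $[0,T]$ into $n$ equal intervals. The image under $A$ of
\[
\{x\le R:\ t^\dagger(s,x)\le T,\ u(t^\dagger(s,x))=\rho\}
\]
is then covered by $n$ sets of diameter $o(1/n)$. Since $A^{-1}$ is Lipschitz on $[0,A(R)]$, the displayed set has measure zero. Thus, for each $t\le T$, the measure $\nu$ is carried by the union of
\[
U_1=\{t^\dagger>t\}\qquad\text{and}\qquad U_2=\{t^\dagger<t,\ u(t^\dagger)<\rho\}.
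\]

\emph{Step 2: convergence.} It suffices to show that $p^\veps(t_\veps)\to h(t)$ in $L^1$ whenever $t_\veps\to t$ in $[0,T]$. We may assume that $\nu$ is carried by a compact subset of $U_1$ or of $U_2$. In the first case, Lemma~\ref{lem:bulk} applies on $[0,t']$ for some $t'>t$.

In the second case $h(t)=0$. Fix $\kappa>0$ and a point $(s_0,x_0)\in U_2$, with exit time $t_0$. Choose $z\in(0,\rho)$ and $\Delta>0$ such that $[t_0-\Delta,t_0+\Delta]\subset(s_0,t)$ and $u<z$ on this interval. Choose a small $\delta$ with $\limsup\hat\tau_\delta^\veps(z)\le\kappa\Delta$. There are a time $t'\in(t_0-\Delta,t_0)$ and a neighbourhood $U$ of $(s_0,x_0)$ on which $s<t'$ and $0<X(t';s,x)<\delta/2$.

Consider a piece of $\nu$ carried by $U$, and the corresponding solution of \eqref{lin}. By Lemma~\ref{lem:bulk}, at time $t'$ all but $o(1)$ of its norm lies in $\{i\le\delta/2\veps\}$. By comparison with the constant $z$ and Lemma~\ref{lem:sub}, a fraction at most $\kappa+o(1)$ remains after time $t'+\Delta<t$. Covering the compact set by finitely many such neighbourhoods, we get $\limsup\|p^\veps(t_\veps)\|\le\kappa\,\nu(U_2)$. Let $\kappa\to0$.
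\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}

(i) Uniqueness is Lemma~\ref{lem:unique}. It shows that $T_*$ and $\mu$ in Theorem~\ref{thm:suff} do not depend on the subsequence. If $b\ge\rho a$, then \eqref{weak} gives
\[
\dot u\ge-(u-\rho)\int_{(0,\infty)} a\,d\mu_t\ge-C(1+t)(u-\rho),
\]
so $T_*=\infty$.

(ii) Let $I=[0,T]$ and $\rho<z_0<z_1<\min_Iu$. Write $c^\veps=c^0+c^I$, where $c^0$ solves \eqref{lin} with data $c^\veps(0)$ and no source. The source \eqref{source} converges in $L^1$ to $N(u(t))\psi_\delta(x)$, where $\psi_\delta(x)=-\delta^{-1}\chi'(x/\delta)$ is a probability density on $[\delta/2,\delta]$. No characteristic exits during $[0,T]$, since $v>0$ near $0$. Proposition~\ref{prop:main} and Lemma~\ref{lem:bulk} give
\[
\limsup_{\veps\to0}\sup_{t\le T}\big\|f^\veps(t)-\Tc(f^\ini,N(u)\psi_\delta)(t)\big\|_{L^1}\le C\limsup_{\veps\to0}\tau_\delta^\veps(z_0).
\]
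By \eqref{HT}, the sequence $f^\veps$ is Cauchy in $\Cc([0,T];L^1)$. Together with \eqref{tight}, this proves \eqref{strong}.

(iii) The same argument shows that $c^I$ converges in $\Cc([0,T];L^1)$. Next, $c^\veps(0)\le R\indic{\veps i\le R}+y^\veps$ with $y^\veps\geq0$, where $\sup_\veps\|y^\veps\|\to0$ as $R\to\infty$ by uniform integrability and tightness. By positivity, contraction and Lemma~\ref{lem:bulk}, $c^0$ is bounded above by a sequence converging in $\Cc([0,T];L^1)$, plus a term of norm at most $\|y^\veps\|$. So the functions $f^\veps(t)$, $t\le T$, are uniformly integrable. The claim follows from (i), \eqref{tight} and the Dunford-Pettis theorem. \qed

\subsection{Proof of Theorem \ref{thm:global}}

Extend $N$ by zero to $[0,\rho]$. Split $[0,T]$ into $n$ closed intervals $I$ of equal length, so that $c^\veps=c^0+\sum_Ic^I$. Let $\kappa_n\to0$ exceed the oscillation of $u$ on each of them. By comparison and contraction, $\sup_t\|c^I(t)\|\le G_z(T/n)$ for any $z>\max_Iu$ and small $\veps$. There are three kinds of intervals.

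If $u<\rho$ on $I$, then $\sup_t\|c^I(t)\|\to0$ by Lemma~\ref{lem:sub}.

Let $B_n$ be the union of the intervals that meet the compact set $\{t\le T:u(t)=\rho\}$. By \eqref{Glim}, these intervals contribute in the limit a norm at most $\beta_n=|B_n|\,N(\rho+\kappa_n)$. The measure $|B_n|$ tends to that of the compact set, so $\beta_n\to0$ by \eqref{crit}. Also $\int_{B_n}N(u)\,dt\le\beta_n$.

On each remaining interval, $\min_Iu>\rho$. Proposition~\ref{prop:main} then replaces $c^I$ by $p^I$, with some $z_0>\rho$ depending on $n$.

We apply Lemma~\ref{lem:absorb} to the sum of $c^0$ and these $p^I$, and obtain
\[
\limsup_{\veps\to0}\sup_{t\le T}\big\|f^\veps(t)-\Tc(f^\ini,N(u)\psi_\delta)(t)\big\|_{L^1}\le2\beta_n+C_n\limsup_{\veps\to0}\tau_\delta^\veps(z_0).
\]
Let $\delta\to0$ and then $n\to\infty$. The sequence $f^\veps$ is Cauchy in $\Cc([0,T];L^1)$, with limit $f=\lim_{\delta\to0}\Tc(f^\ini,N(u)\psi_\delta)$. Dominated convergence gives \eqref{repr}. Finally, \eqref{tight} gives \eqref{strong} and the balance of mass. \qed

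\section{Discussion}\label{sec:disc}

In the scaling \eqref{BD}, a positive boundary law is determined by the stationary flux $N_\delta^\veps$, and it is valid exactly when the passage time $\tau_\delta^\veps$ vanishes. Both quantities are finite sums in the rates. Neither the order of $\alpha^\veps$ nor a power-law profile matters separately. When the flux converges but \eqref{HT} fails, as for \eqref{oosawa} with $s(n-3)\ge1-r$, clusters can remain small for a macroscopic time. One may then expect a boundary condition with memory, which we have not derived.

Two limitations remain. For the degenerate law $N\equiv0$, our conditions are sufficient but not necessary, since a vanishing $\alpha^\veps$ suppresses nucleation whatever the passage time is. Also, Theorem~\ref{thm:global} concerns subsequences: we do not prove that the pair $(u,f)$ is unique after the time $T_*$.

\end{document}
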